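\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\bRic}{\mathbf{Ric}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Smoothing of noncollapsed spaces with Riemannian\\ Ricci curvature bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

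\begin{document}
\maketitle

\begin{abstract}
We study whether spaces with a synthetic Riemannian Ricci bound are limits of smooth
manifolds with the same bound. We prove that this is true, with the bound understood in
$L^1$, for every compact noncollapsed $RCD(K,n)$ space whose metric measure curvature, in
the sense of Kapovitch, Lytchak and Petrunin, is finite. Such a space is a limit of closed
manifolds of dimension $n+4$ on which the part of the Ricci curvature below $K$ tends to
zero in the mean. Distances, measures, Laplacians and heat flows converge, and the
approximation in turn implies the synthetic bound $K$. The space is not assumed to be
smooth anywhere, nor to be stratified or a topological manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The $RCD$ condition was introduced by Ambrosio, Gigli and Savar\'e \cite{AGS} as an
intrinsic description of limits of Riemannian manifolds with Ricci curvature bounded from
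below. Their stability theorem shows that all such limits satisfy it. It is still not
known whether the condition describes only limits.

Approximation in the same dimension is impossible in general. As observed by De Philippis,
Mondino and Topping, the suspension of $\R P^2$ is an $RCD(2,3)$ space, while noncollapsed
limits of $3$-manifolds are topological manifolds \cite{ST}. Collapsing from a higher
dimension gives more room. It produces all smooth weighted manifolds \cite{Lott}, glued
manifolds \cite{Ketterer}, and spaces with very irregular or nonsmoothable topology
\cite{HNW,GQ}. These constructions start from explicit smooth pieces. We know of no
procedure which starts from the synthetic condition and allows general singularities. Even
for singular K\"ahler--Einstein spaces the existence of smooth approximations is unclear
\cite{Sz}.

Here we give such a procedure, for Ricci bounds in the integral sense. Let $(X,\sfd,\mm)$ be
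a compact $RCD(K,n)$ space with $\mm=\HH^n$. Let $v(r)$ be the volume of an $r$-ball in the
$n$-dimensional model space with $\Ric=K$, and define the \emph{volume deficit}
\[
D(x,r):=1-\frac{\mm(B_r(x))}{v(r)}\geq0 .
\]
Our only additional assumption is
\begin{equation}\label{F}
\limsup_{r\downarrow0}\ \frac1{r^2}\int_X D(x,r)\,\d\mm(x)<\infty .
\end{equation}
This is finiteness of the \emph{metric measure curvature} of \cite{KLP}. On a closed
manifold the limit is a multiple of $\int(\mathrm{Scal}-nK)$.

We denote by $\mathcal E$ the linear span of the eigenfunctions of the Laplacian of $X$,
and by $\ric$ the lowest eigenvalue of a Ricci tensor.

\begin{theorem}[Smoothing]\label{main}
Let $n\geq3$ and let $(X,\sfd,\HH^n)$ be a compact $RCD(K,n)$ space satisfying \eqref{F}.
There exist closed connected Riemannian manifolds $M_j$ of dimension $n+4$, with distances
$\sfd_j$ and normalized volumes $\mm_j$, and Borel maps $\pi_j:M_j\to X$, such that:
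\begin{itemize}
\item[(i)] $\displaystyle\int_{M_j}(K-\ric_{M_j})^+\,\d\mm_j\to0$.
\item[(ii)] $(\pi_j)_\sharp\mm_j\to\mm/\mm(X)$ weakly, and
$\sfd_j(p,q)-\sfd(\pi_jp,\pi_jq)\to0$ in $\mm_j\otimes\mm_j$-measure.
\item[(iii)] For every $f\in\mathcal E$ there are $f_j\in C^\infty(M_j)$ with
\[
\|f_j-f\circ\pi_j\|_\infty\to0,\qquad
\limsup_j\|\nabla f_j\|_\infty\leq\Lip f,\qquad
\|\Delta f_j-(\Delta f)\circ\pi_j\|_{L^2(\mm_j)}\to0 .
\]
\end{itemize}
\end{theorem}

Property (iii) is essential. Thin tubes have negligible curvature in $L^1$, so (i) and
(ii) alone would say little about $X$. With (iii) the approximation detects the curvature
bound.

\begin{proposition}[Converse]\label{converse}
Let $X$ be a compact $RCD(K',n)$ space for some $K'\in\R$. If $M_j,\pi_j$ satisfy
(i)--(iii), then $X$ is an $RCD(K,n+4)$ space. Moreover, the heat flows satisfy
$\|\mathsf H_t(f\circ\pi_j)-(\mathsf H_tf)\circ\pi_j\|_{L^2(\mm_j)}\to0$ for all
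$f\in C(X)$ and $t>0$.
\end{proposition}

We do not settle the full approximation problem. The bound (i) is not pointwise, collapsed
spaces $X$ are not treated, and \eqref{F} is assumed and not proved.

Condition \eqref{F} excludes a boundary, and we know of no space without boundary for
which it fails. For Alexandrov spaces the question is raised in \cite{KLP}, where it is
settled for surfaces. The weaker bound $\int D=o(r)$ is proved in \cite{BMS}. The smooth
counterpart of \eqref{F} is the a priori $L^1$ bound on scalar curvature, for which see
\cite{Petrunin,Naber} and the recent preprints \cite{JL,Scal}. The condition passes to
products. It also holds if almost every $x$ has a smooth ball $B_{\rho(x)}(x)$ on which
$|\mathrm{Rm}|\leq\rho(x)^{-2}$, with $\rho^{-2}\in L^1$. It allows dense singular sets of
codimension two, and it places no regularity requirement on the strata.

Let us describe the proof. Mollifying the metric at scale $\sigma$ in a harmonic chart
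preserves the Ricci bound up to an error which is \emph{quadratic} in the deviation $b$ of
the metric from the Euclidean one. Different charts give the same result to the same order.
These are commutator estimates in the spirit of \cite{CET}. On almost Euclidean balls we
construct charts for which the sum of the errors is an arbitrarily small fraction of the
quantity in \eqref{F}. The starting point is a Hessian bound linear in the deficit, an idea
we take from the sharp splitting estimates of \cite{CJN}.

What remains is a closed set of finite $\HH^{n-2}$ measure. It cannot simply be cut out,
since the cost of doing so does not tend to zero. We show that most of it is covered by
tubes close to $\R^{n-2}$ times a flat cone, and we replace these tubes by nonnegatively
curved caps. The rest is then cut out at small cost. Collapsing $4$-spheres close up the
manifold and absorb the weight.

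Section~\ref{prel} collects the preliminaries. The charts are built in
Section~\ref{charts} and the mollification is carried out in Section~\ref{moll}.
Section~\ref{edges} deals with the singular set, and Section~\ref{proofs} contains the
proofs of the two results above.

\section{Preliminaries}\label{prel}

From now on $X$ is as in Theorem~\ref{main}. Constants $c,C$ depend only on $X$, and
further dependence is shown by subscripts. We fix $\Lambda$ such that
$\int D(\cdot,r)\,\d\mm\leq\Lambda r^2$ for all small $r$.

\subsection{Noncollapsed spaces}

We use the following facts from \cite{DG1,DG2}. The deficit is continuous in $x$ and
nondecreasing in $r$, and $cr^n\leq\mm(B_r(x))\leq Cr^n$ for small $r$. Every sequence
$(X,\sfd/r_j,x_j)$ with $r_j\to0$ subconverges, together with $\HH^n$, to an $RCD(0,n)$
space $Y$.

If a ball of $Y$ has zero deficit, the concentric ball of half the radius is Euclidean. If
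the deficit at $y\in Y$ does not depend on the radius, $Y$ is a cone with vertex $y$.
Writing a cone as $\R^k\times C(Z)$ with $k$ maximal, all its vertices lie in
$\R^k\times\{o\}$.

By \cite{BNS}, either the points of density $1/2$ in $X$ have positive $\HH^{n-1}$ measure,
or neither $X$ nor any limit $Y$ has boundary.

\subsection{Calculus}

We write $\Gamma(f,g)=\nabla f\cdot\nabla g$, and $\bD$ for the measure-valued Laplacian.
The tangent module has rank $n$ and $\tr\Hess f=\Delta f$, see \cite{Han,DG2}. If
$\Delta f$ and $\Delta g$ are constant on an open set, then on that set
\begin{equation}\label{bochner}
\tfrac12\bD\Gamma(f,g)=\Hess f:\Hess g\ \mm+\bRic(f,g),\qquad
\bRic(f,f)\geq K|\nabla f|^2\mm ,
\end{equation}
where $\bRic$ is bilinear \cite{Gigli2}. For a harmonic map $u=(u^1,\dots,u^n)$ we put
$G^{ac}=\Gamma(u^a,u^c)$ and
\[
\mathsf E(u,B):=\sum_a\Big(\int_B\big(|\Hess u^a|^2+2|K||\nabla u^a|^2\big)\,\d\mm
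+\bRic(u^a,u^a)(B)\Big).
\]
This is a nonnegative quadratic form in $u$. Up to a constant it bounds both
$\int_B|\Hess u|^2$ and $|\bD G|(B)$. Whenever we rescale the distance, $K$ and $\mm$ are
rescaled accordingly.

Between concentric balls of radii $2r$ and $3r$ there are cutoff functions $\psi$ with
$r|\nabla\psi|+r^2|\Delta\psi|\leq C$, and hence $\int|\Hess\psi|^2\leq Cr^{n-4}$
\cite{MN,Gigli2}. We also use Laplacian comparison \cite{Gigli1}, interior gradient
estimates \cite{Jiang}, and the Sobolev, Poincar\'e and segment inequalities.

Along converging sequences of spaces, bounded sequences in $W^{1,2}$ are locally precompact
in $L^2$. Bounded harmonic functions subconverge locally uniformly and strongly in
$W^{1,2}_{\rm loc}$. Every harmonic function on a limit ball arises in this way on any
smaller ball \cite{AH}.

\subsection{From weighted to closed manifolds}

For a weighted manifold $(N,g,e^{-V}\vol)$ we denote the weighted Laplacian by $\mathcal L$
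and put
\[
\Ric^{(4)}:=\Ric+\Hess V-\tfrac14\,\d V\otimes\d V .
\]
If $e^{-V}=\varphi^2$, this equals $\Ric-4\Hess\sqrt\varphi/\sqrt\varphi$. The next lemma
is a variant of Lott's warped product \cite{Lott} in which the weight may vanish.

\begin{lemma}\label{closing}
Let $\varphi\in C^\infty(N)$ have $0$ as a regular value, with $\{\varphi\geq0\}$ compact.
Give $\{\varphi>0\}$ the measure $\nu=\varphi^2\vol$, and consider the closed manifolds
\[
M_\lambda=\{(x,\zeta)\in N\times\R^5:\ |\zeta|^2=\lambda^2\varphi(x)\}.
\]
As $\lambda\downarrow0$ their normalized volumes project to measures converging to
$\nu/\nu(N)$, and for $f\in C^\infty(N)$ and bounded Borel $h:N\to\R$,
\[
\fint_{M_\lambda}(K-\ric)^+\to\fint(K-\ric^{(4)})^+\,\d\nu,\qquad
\fint_{M_\lambda}|\Delta f-h|^2\to\fint|\mathcal Lf-h|^2\,\d\nu .
\]
\end{lemma}

\begin{proof}
Over $\{\varphi>0\}$ the metric is $g+\lambda^2(\d\sqrt\varphi)^2+\lambda^2\varphi\,g_{S^4}$.
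The warped product formulas give $\ric\to\ric^{(4)}$ and $\Delta f\to\mathcal Lf$ pointwise.
It remains to dominate the integrands.

Let $Q=(4\varphi+\lambda^2|\nabla\varphi|^2)^{1/2}$. The projected volume is proportional to
$\varphi^{3/2}Q\vol$. The second fundamental form is $A+B$, where
\[
A=\frac{2|\d\zeta|^2}{\lambda Q}\geq0,\qquad B=-\frac{\lambda\Hess\varphi}{Q}.
\]
Since $(\tr A)A-A^2\geq0$, the Gauss equation gives $\ric\geq-C_\varphi Q^{-2}$. The normal
derivative of $f$ is $O(\lambda/Q)$, so $|\Delta f|\leq C_{\varphi,f}Q^{-2}$. As
$\varphi^{3/2}Q^{-3}\leq1$, dominated convergence applies.
\end{proof}

\section{Harmonic charts}\label{charts}

\subsection{A Hessian bound linear in the deficit}

For $x\in X$ and small $s>0$ we set
\[
e(x,s):=s^2+\fint_{B_{s/40}(x)}D(y,s/4)\,\d\mm(y).
\]
If $s$ and $D(x,s)$ tend to zero, the rescaled ball $B_{s/2}(x)$ converges to a Euclidean
ball, and so $e(x,s)\to0$.

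\begin{lemma}\label{sharp}
Suppose that $s$ and $D(x,s)$ are small enough. Put $e=e(x,s)$ and rescale so that $s=40$.
There is a harmonic map $u:B_2(x)\to\R^n$ with
\[
u(x)=0,\qquad|\nabla u|\leq C,\qquad\fint_{B_1(x)}G=I,\qquad\mathsf E(u,B_2(x))\leq Ce .
\]
As the original $s$ and $D(x,s)$ tend to zero, $u$ subconverges to an isometry.
\end{lemma}

\begin{proof}
After rescaling $|K|\leq Ce$. By Chebyshev's inequality we can choose points
$a_0,\dots,a_n\in B_1(x)$, close to the vertices of a fixed nondegenerate Euclidean simplex,
with $D(a_i,10)\leq Ce$.

Let $\varrho$ be the distance from one of them. By Laplacian comparison the measure
$\nu=(2n+Ce)\mm-\bD\varrho^2$ is nonnegative on $\{\varrho<10\}$. Let $\phi\geq0$ be smooth,
equal to $1$ on $[0,6]$ and to $0$ on $[9,\infty)$. Then
\[
\nu(\{\varrho<6\})\leq\int\big((2n+Ce)\phi(\varrho)+2\varrho\phi'(\varrho)\big)\,\d\mm\leq Ce .
\]
Indeed $\mm(\{\varrho<t\})=\omega_nt^n(1+O(e))$ for $t\leq10$, and the integral of
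$2n\phi+2\varrho\phi'$ vanishes in $\R^n$.

Solve $\Delta q=2n$ in $B_4(x)$ with $w:=q-\varrho^2\in W^{1,2}_0$. The measure $\bD w$ has
total variation at most $Ce$. Testing with truncations of $w$ gives
$\int_{\{|w|<t\}}|\nabla w|^2\leq Cet$ for all $t>0$. Together with the Sobolev inequality
this yields $\|w\|_{W^{1,1}}\leq Ce$, as in \cite{BG}. Now $|\nabla q|\leq C$ on $B_3(x)$ and
$|\nabla\varrho^2|^2=4\varrho^2$, so
\[
\int_{B_3(x)}\big||\nabla q|^2-4q\big|\,\d\mm\leq Ce .
\]
On the other hand, \eqref{bochner} and $\tr\Hess q=2n$ give
\[
\tfrac12\bD(|\nabla q|^2-4q)=|\Hess q-2g|^2\mm+\bRic(q,q),
\]
where $g$ is the metric tensor. Testing with a cutoff, we see that both
$|\Hess q-2g|^2\mm$ and $\bRic(q,q)+|K||\nabla q|^2\mm$ have mass at most $Ce$ on $B_2(x)$.

Let $q_i$ correspond to $a_i$. The harmonic map with components $q_0-q_i$ then has
$\mathsf E\leq Ce$. It subconverges to the affine map with components
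$|z-a_0|^2-|z-a_i|^2$, which is uniformly nondegenerate. A bounded affine normalization
gives $u$.
\end{proof}

\subsection{Improved charts and their transitions}

Lemma~\ref{sharp} gives $\fint|G-I|^2\leq Ce$. This would lead to a bounded total error,
and we need a small one. We gain it by passing to a smaller ball and removing the first
order term of $G$.

\begin{proposition}\label{improved}
For every large $L$ there is $\eps(L)>0$ such that the following holds. Let $s\leq\eps(L)$
and $D(x,s)\leq\eps(L)$. Put $\sigma=s/L$ and $b^2=CL^{-4}e(x,s)$, and rescale so that
$\sigma=1$.
\begin{itemize}
\item[(a)] There is a harmonic map $u:B_{100}(x)\to\R^n$ with $u(x)=0$, $|\nabla u|\leq C$ and
\begin{equation}\label{chart}
\fint_{B_{100}(x)}|G-I|^2\leq b^2,\qquad\mathsf E(u,B_{100}(x))\leq C_Lb^2 .
\end{equation}
It is arbitrarily close to an isometry onto a Euclidean ball if $\eps(L)$ is small.
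\item[(b)] Let $u',b'$ be associated in the same way with $(x',s')$, where
$\sfd(x,x')\leq25$ and $|s'/s-1|\leq1/100$. There is a rigid motion $R$ such that
$w=R^{-1}\circ u'-u$ satisfies
\[
|w|+|\nabla w|\leq C(b+b')\qquad\text{on }B_{10}(x).
\]
\end{itemize}
The constants $C$ do not depend on $L$.
\end{proposition}

\begin{proof}
Fix $L$. It suffices to prove each claim along a subsequence of any sequence of data for
which $s$ and $D(x,s)$ tend to zero.

(a) Start from the map $u$ and the units of Lemma~\ref{sharp}. The functions
$(G-I)/\sqrt e$ are bounded in $W^{1,2}(B_1)$, and their Laplacians have mass $O(\sqrt e)$.
They therefore subconverge in $L^2_{\rm loc}$ to a harmonic matrix $h$ on the Euclidean unit
ball, with $\|h\|_{L^2}\leq C$. By the formula
\[
2\Hess u^a(\nabla u^c,\nabla u^d)=\Gamma(u^c,G^{ad})+\Gamma(u^d,G^{ac})-\Gamma(u^a,G^{cd}),
\]
the functions $\Hess u^a(\nabla u^c,\nabla u^d)/\sqrt e$ converge weakly to
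$H^a_{cd}:=\frac12(\partial_ch^{ad}+\partial_dh^{ac}-\partial_ah^{cd})$. Since
$\tr\Hess u^a=0$ and the tangent module has rank $n$,
\begin{equation}\label{trace}
\Big|\sum_c\Hess u^a(\nabla u^c,\nabla u^c)\Big|\leq|\Hess u^a|\,|G-I| .
\end{equation}
The right hand side is $O(e)$ in $L^1$, so each $H^a$ is traceless. Hence the polynomial map
\[
P^a(z)=-\tfrac12h^{ac}(0)z^c-\tfrac12H^a_{cd}(0)z^cz^d
\]
is harmonic, and $|h+DP+DP^T|\leq C|z|^2$ on $B_{1/2}$.

Choose harmonic maps $\widetilde P$ on $B_{1/2}(x)$ which vanish at $x$ and converge to $P$.
The Gram matrix $\widetilde G$ of $u+\sqrt e\,\widetilde P$ satisfies
\[
(\widetilde G-I)/\sqrt e\to h+DP+DP^T\qquad\text{in }L^2_{\rm loc}.
\]
On the ball of radius $100\sigma=4000/L$ this gives the first bound in \eqref{chart}.
Testing \eqref{bochner} with a cutoff gives $\mathsf E(\widetilde P,B_{1/4})\leq C$, and
the second bound follows.

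(b) Write $b$ for $b+b'$ and work on $B_{70}(x)$. By \eqref{chart} and the Poincar\'e
inequality, the matrix $Q=\Gamma(u',u)$ is within $C_Lb$ of a constant in $L^2$. Outside a
set of measure $Cb^2$ we have $|G-I|\leq1/2$. There the $\nabla u^a$ form a basis, and
$G'=QG^{-1}Q^T$. The constant can therefore be taken orthogonal, and the corresponding $w$,
normalized by $w(x)=0$, satisfies $\|\nabla w\|_{L^2}\leq C_Lb$.

Thus $w/b$ subconverges to a harmonic map $W$. Replacing $u'$ by $R^{-1}\circ u'$, we have
\[
G'-G=\Gamma(w,u)+\Gamma(u,w)+\Gamma(w,w),
\]
so that $\|DW+DW^T\|_{L^2(B_{60})}\leq C$. By Korn's inequality there is a skew matrix $S$
with $\|DW-S\|_{L^2(B_{60})}\leq C$. After replacing $R$ by $R\circ\exp(bS)$ we eventually have
$\|\nabla w\|_{L^2(B_{40})}\leq Cb$. The gradient estimate concludes the proof.
\end{proof}

\section{Mollification}\label{moll}

\subsection{Key formulas}

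Let $u$ be a chart given by Proposition~\ref{improved}, in units $\sigma=1$, and put
$h=G-I$. Fix a smooth radial probability density $\eta$ supported in the unit ball of
$\R^n$. For $|z|<7$ define
\[
\mu(z)=\int\eta(z-u)\,\d\mm,\qquad
\av f(z)=\frac1{\mu(z)}\int f\,\eta(z-u)\,\d\mm,\qquad A=\av G .
\]
The integrals are over the domain of $u$, and the integrands vanish outside $B_9(x)$. We
regard $A$ as the inverse of a Riemannian metric and $\mu\,\d z$ as its reference measure.
For functions of $z$, the notation $O(\cdot)$ is a bound on every derivative, with constants
independent of $L$.

Let $\theta$ be smooth and supported in $B_2$. We write $\theta$ also for $\theta(z-u)$, and
likewise for its derivatives. Since $u$ is harmonic, integration by parts gives
\begin{align}
\int f\,\partial_c\theta\,\d\mm&=\int\Gamma(f,u^c)\,\theta\,\d\mm
-\int f\,h^{cd}\partial_d\theta\,\d\mm,\label{ibp1}\\
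\int f\,\Delta\theta\,\d\mm&=\int\theta\,\d\bD f
-\int f\,h^{cd}\partial_c\partial_d\theta\,\d\mm .\label{ibp2}
\end{align}
By volume convergence $\mu$ is close to $1$. From \eqref{chart} and from \eqref{ibp1} with
$f=1$ we get
\begin{equation}\label{basic}
A=I+O(b),\qquad\partial_c(\mu A^{cd})=0,\qquad D\mu=O(b),\qquad\av u(z)=z+O(b).
\end{equation}
For the last formula, note that $z\eta(z)$ is the gradient of a compactly supported
function.

\begin{lemma}[Curvature]\label{curv}
The weighted manifold defined by $(A,\mu)$ satisfies $\ric^{(4)}\geq K-Cb^2$ and
$|\nabla V|\leq Cb$.
\end{lemma}

\begin{proof}
By \eqref{basic} we have $\d V=O(b)$, and each function $l(z)=\xi\cdot z$ with $|\xi|=1$
satisfies $\mathcal Ll=0$ and $\Hess l=O(b)$. The smooth Bochner formula gives
\[
\Ric^{(4)}(\nabla l,\nabla l)=\tfrac12\Delta A^{\xi\xi}+O(b^2),
\]
where $\Delta$ is the Euclidean Laplacian. By \eqref{ibp2} with $f=h^{\xi\xi}$ and by
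\eqref{bochner},
\[
\tfrac12\Delta\big(\mu\av{h^{\xi\xi}}\big)
=\tfrac12\int\eta\,\d\bD G^{\xi\xi}+O(b^2)\geq K\mu A^{\xi\xi}-Cb^2 .
\]
The left hand side is $\frac12\mu\Delta A^{\xi\xi}+O(b^2)$, and $A^{\xi\xi}=|\nabla l|^2$.
\end{proof}

\begin{lemma}[Change of chart]\label{change}
Let $u'=u+w$ be harmonic, with $|w|+|\nabla w|\leq Cb$ on $B_{10}(x)$. Put
$F_{u'u}(z)=z+\av w(z)$. Then $F_{u'u}$ carries $(A,\mu)$ to $(A',\mu')$ up to $O(b^2)$. For a
third such chart $u''$,
\[
F_{u''u'}\circ F_{u'u}=F_{u''u}+O(b^2).
\]
If $u'=R\circ u$ with $R$ a rigid motion, then $F_{u'u}=R+O(b^2)$.
\end{lemma}

\begin{proof}
Taylor expansion of the kernel gives
\begin{equation}\label{taylor}
\mu'=\mu-\operatorname{div}(\mu\av w)+O(b^2),\qquad
\av f'=\av f+O\big(b\|f\|_{L^1(B_{10})}\big).
\end{equation}
The first expression is the push-forward of $\mu$ up to $O(b^2)$. Apply the second to
$G'-I$, whose norm is $O(b)$, and then use \eqref{ibp1} with $f=w$. We obtain
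\[
A'=A+\av{\Gamma(w,u)+\Gamma(u,w)}+O(b^2)=A+D\av w+D\av w^T+O(b^2),
\]
which is the push-forward of $A$ up to $O(b^2)$. The composition rule follows from
\eqref{taylor} with $f=u''-u'$. The last claim follows from $\av u=z+O(b)$.
\end{proof}

\begin{lemma}[Change of radius]\label{radius}
Replace $\eta$ by $t^{-n}\eta(\cdot/t)$, with $|t-1|\leq1/10$. Then $A$ and $\mu$ change by
$O(C_Lb^2)$. If $|\nabla f|\leq\ell$ on $B_{20}(x)$, then $\av f$ changes by
$O\big(C_Lb\ell+\|\Delta f\|_{L^1(B_{10})}\big)$.
\end{lemma}

\begin{proof}
The difference of the two kernels is radial and has mean zero. It is therefore
$\Delta\theta$ for a smooth $\theta$ supported in $B_2$. By \eqref{ibp2} and \eqref{chart},
$\int h\,\Delta\theta=O(C_Lb^2)$. By \eqref{trace},
\[
\sum_c\Gamma(h^{ac},u^c)=\tfrac12\Gamma(\tr h,u^a)
\]
up to an error of size $C_Lb^2$ in $L^1$. Using \eqref{ibp2} with $f=1$ and then
\eqref{ibp1} twice, we find
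\[
\int\Delta\theta=-\int h^{ac}\partial_a\partial_c\theta
=-\tfrac12\int\tr h\ \Delta\theta+O(C_Lb^2)=O(C_Lb^2).
\]
This proves the claims about $A$ and $\mu$. For the last claim apply \eqref{ibp2} to
$f-f(x)$.
\end{proof}

Finally, let $|\nabla f|\leq\ell$ on $B_{20}(x)$, with $\Delta f\in L^2$. Applying
\eqref{ibp1} and \eqref{ibp2} to $f-f(x)$, and \eqref{ibp1} to $\Gamma(f,u^a)$, we get
\begin{equation}\label{functions}
\begin{gathered}
\partial_a\av f=\av{\Gamma(f,u^a)}+O(b\ell),\qquad
\mathcal L\av f=\av{\Delta f}+O(b\ell),\\
\partial_c\partial_a\av f=\av{\Gamma(\Gamma(f,u^a),u^c)}+O(b\ell).
\end{gathered}
\end{equation}

\subsection{Gluing}

We return to the original units. Fix a large $L$ and $\eps\leq\eps(L)$. Let
$s:X\to(0,\eps]$ be $1$-Lipschitz, and let $\Omega$ be a compact set on which
$D(x,s(x))\leq\eps$.

Choose finitely many $x_i\in\Omega$ such that, with $\sigma_i=s(x_i)/L$, the balls
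$B_{\sigma_i}(x_i)$ cover $\Omega$ and the balls $B_{\sigma_i/3}(x_i)$ are disjoint. Let
$u_i,b_i$ be given by Proposition~\ref{improved} on $B_i:=B_{100\sigma_i}(x_i)$. Let $T$ be a
Borel set containing every ball $B_{s(x)}(x)$ on which $s$ is not constant, and put
\[
\mathsf I(E):=\int_E\Big(1+\frac{D(y,s(y))}{s(y)^2}\Big)\,\d\mm(y).
\]

\begin{proposition}[Smoothing of the almost Euclidean part]\label{glue}
If $\eps(L)$ is small enough, there are a smooth weighted $n$-manifold $(N,g,\mu)$, covered
by charts $z_i:N_i\to B_{2\sigma_i}(0)$, and numbers $\beta_i\leq1/L$ with
\begin{equation}\label{cost}
\sum_i\beta_i^2\sigma_i^{n-2}\leq CL^{-2}\,\mathsf I(X)+C_L\,\mathsf I(T),
\end{equation}
such that the following hold.
\begin{itemize}
\item[(a)] In the chart $z_i$ the metric and the measure are Euclidean up to relative error
$1/L$. The transitions between the $z_i$ agree with those between the $u_i$ up to
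$\sigma_i/L$. If $B_i\subset\Omega$, then $N_i$ is relatively compact in $N$.
\item[(b)] On $N_i$ we have $\ric^{(4)}\geq K-\beta_i^2/\sigma_i^2$ and
$|\nabla V|\leq\beta_i/\sigma_i$.
\item[(c)] There is a linear map $f\mapsto\tilde f\in C^\infty(N)$ such that each value of
$\tilde f$ on $N_i$ is an average of values of $f$ on $B_i$. If $\Delta f$ is bounded and
$|\nabla f|\leq\ell$ on $B_i$, then on $N_i$
\begin{gather*}
|\nabla\tilde f|\leq(1+\beta_i)\ell,\qquad
|\Hess\tilde f|\leq\min\Big\{\frac{C\ell}{\sigma_i},\
C\fint_{B_i}|\Hess f|+C_L\frac{\beta_i\ell}{\sigma_i}\Big\},
\end{gather*}
and, for $f\in\mathcal E$,
\[
|\mathcal L\tilde f-\Delta f(x_i)|\leq C_f\big(\beta_i/\sigma_i+\sigma_i+\mathbf 1_T(x_i)\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\beta_i$ be a large constant times $\max\{b_k:\sfd(x_k,x_i)\leq40\sigma_i\}$. The
constant is independent of $L$ if $s$ is constant on $B_i$, and depends on $L$ otherwise.
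Each point of $X$ lies in at most $CL^n$ of the balls appearing in the definition of
$e(x_i,s(x_i))$. By monotonicity of $D$ it follows that
\[
\sum_ib_i^2\sigma_i^{n-2}\leq CL^{-4}\int\frac{s^2+D(y,s)}{(s/L)^2}\,\d\mm(y)
=CL^{-2}\,\mathsf I(X).
\]
For the indices with a constant depending on $L$, the relevant balls lie in $T$. This proves
\eqref{cost}.

Call $i$ and $k$ neighbours if $\sfd(x_i,x_k)\leq10(\sigma_i+\sigma_k)$. For neighbours take
$R$ and $w$ from Proposition~\ref{improved}(b), and put $F_{ki}=R\circ(\mathrm{id}+\av w_i)$.
In units $\sigma_i=1$, Lemmas~\ref{change} and \ref{radius} give
\begin{equation}\label{cocycle}
F_{kj}\circ F_{ji}=F_{ki}+O(\beta_i^2),\qquad
(F_{ki})_*(A_i,\mu_i)=(A_k,\mu_k)+O(\beta_i^2)
\end{equation}
on the overlaps.

We make the first relation exact by a Whitney embedding, compare \cite{FIKLN}. Let
$\Theta(z)=(\phi(z),\phi(z)z)$, where $\phi=1$ on $B_5$ and $\phi$ is supported in $B_6$.
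Define
\[
E_i(z)=\big(\Theta(F_{ki}(z)/\sigma_k)\big)_k\in\prod_k\R^{n+1},\qquad|z|<5\sigma_i,
\]
the $k$-th block being zero if $k$ is not a neighbour of $i$. These are embeddings with
uniformly bounded geometry, each with boundedly many nonzero blocks. By \eqref{cocycle},
$E_j\circ F_{ji}=E_i+O(\beta_i^2)$. The $i$-th block shows that two patches can come close
only where they overlap in this sense.

Work in a tubular neighbourhood of small fixed radius of $\bigcup_iE_i(B_{2\sigma_i})$. Let
$P_i$ be the nearest point projection onto the $i$-th patch, and let $\Pi_i(Z)$ be the
orthogonal projection onto its tangent space at $P_i(Z)$. Choose a partition of unity
$\psi_i$ with bounded derivatives, with $\psi_i$ supported near $E_i(B_{3\sigma_i})$. Let
$P=\sum\psi_iP_i$, and let $\Pi$ be the orthogonal projection of rank $n$ nearest to
$\sum\psi_i\Pi_i$.

Near the $i$-th patch $P=P_i+O(\beta_i^2)$ and $\Pi=\Pi_i+O(\beta_i^2)$. By the implicit
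function theorem, the solutions of
\[
(I-\Pi(Z))(Z-P(Z))=0
\]
over $E_i(B_{2\sigma_i})$ form a normal graph $N_i$ of size $O(\beta_i^2)$. The equation does
not depend on $i$, so $N=\bigcup N_i$ is a manifold. The maps $z_i=E_i^{-1}\circ P_i$ are
charts, with transitions $F_{ji}+O(\beta_i^2)$.

Define the metric, the measure and $\tilde f$ by averaging $A_i^{-1}$, $\mu_i$ and $\av f_i$
with the weights $\psi_i$. By \eqref{cocycle}, on $N_i$ the resulting structure differs from
$(A_i,\mu_i)$ by $O(\beta_i^2)$. Hence (b) follows from Lemma~\ref{curv}. The first two claims
of (a) hold by construction. If $B_i\subset\Omega$, every point of $N_i$ satisfies
$|z_j|\leq3\sigma_j/2$ in some chart, which gives the third.

For (c), by \eqref{taylor} and Lemma~\ref{radius} the functions $\av f_j\circ z_j$ on $N_i$
differ by $O(\beta_i\ell)$. There is an additional $O(\fint_{B_i}|\Delta f|)$ if $s$ is not
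constant on $B_i$. In the gradient bound this term is only needed when $x_i\in T$, and there
we can avoid it: since $|\sigma_j/\sigma_i-1|\leq C/L$, the change of radius alters $\av f$ by
$O(\ell/L)$. The estimates now follow from \eqref{functions} and \eqref{chart}, with the
convention that for $x_i\in T$ the factor $1+\beta_i$ in the gradient bound is read as
$1+C/L$. Only the bound $|\nabla\tilde f|\leq(1+C/L)\ell$ will be used.
\end{proof}

We define $\pi:N\to X$ by sending $z$ to $x_i$, for the first $i$ such that $z\in N_i$.

\section{The singular set in codimension two}\label{edges}

Fix $\eps\in(0,1/2)$ and consider the compact set
\[
S=\{x\in X:\ D(x,r)\geq\eps\ \text{ for all small }r\}.
\]
If $\dist(y,S)\leq c\eps r$, then $D(y,r)\geq\eps/2$. So \eqref{F} shows that
\begin{equation}\label{mink}
\text{every $r$-separated subset of $S$ has at most $C_\eps r^{2-n}$ points.}
\end{equation}
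In particular $\HH^{n-2}(S)<\infty$, and no limit of rescalings of $X$ has boundary.

Let $C_\alpha$ be the flat two-dimensional cone of angle $2\pi\alpha$. We call $x$ a
\emph{$(\delta,R)$-edge point} if the ball of radius $1/\delta$ in $(X,\sfd/R,x)$ is
$\delta$-close, in the pointed Gromov--Hausdorff sense, to the same ball about a vertex of
$\R^{n-2}\times C_\alpha$, for some $\alpha\in[\alpha_0,1-\eps]$. Here $\alpha_0>0$ is a lower
bound for the volume ratios of $X$.

The next proof adapts the counting argument of \cite{CN}.

\begin{lemma}\label{edge}
For all $\delta,\tau>0$ there are arbitrarily small $R$ such that the points of $S$ which are
not $(\delta,R)$-edge points have $\HH^{n-2}$ measure at most $\tau$.
\end{lemma}

\begin{proof}
Fix $\gamma,\lambda\in(0,1)$. For $\kappa>0$, the set $S$ is the countable union of the sets
\[
S^{(m)}=\{x\in S:\ D(x,1/m)-D(x,0^+)\leq\kappa\}.
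\]
We claim that if $\kappa$ is small and $r\leq\kappa/m$, then every $E\subset S^{(m)}$ contained
in an $r$-ball is covered by $C\lambda^{2-n}$ balls of radius $\lambda r$. We also claim that
$C\lambda^{3-n}$ balls suffice if some point of $E$ is not a $(\delta,r)$-edge point.

Indeed, let $\kappa\to0$ and rescale by $r$. The limit is a cone $\R^k\times C(Z)$ with $k$
maximal, and all limit points of $E$ are vertices. They lie in $\R^k\times\{o\}$. The cone is
not Euclidean and has no boundary, so $k\leq n-2$. If $k=n-2$, the cone is
$\R^{n-2}\times C_\alpha$, and eventually all points of $E$ are edge points. This proves both
claims.

Iterate over $J$ consecutive scales $\lambda^j$, starting from a fixed one. Treat separately
the $2^J$ possible sets of scales at which a point fails to be an edge point. The points of
$S^{(m)}$ which fail at least $\gamma J$ times are then covered by balls with
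\[
\sum r^{n-2}\leq C_{m,\kappa,\lambda}\,(2C\lambda^\gamma)^J .
\]
Choose $\lambda$ with $2C\lambda^\gamma<1/2$. By the Borel--Cantelli lemma, for
$\HH^{n-2}$-a.e.\ $x\in S$ the failing indices $j$ have upper density at most $\gamma$. By
Fatou's lemma, for infinitely many $j$ the set failing at $R=\lambda^j$ has measure at most
$\gamma(\HH^{n-2}(S)+1)$. Since $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Fix a large $L$ and a finite-dimensional subspace $\mathcal E_0\subset\mathcal E$. We
construct one manifold for which the errors in Theorem~\ref{main}, for $f\in\mathcal E_0$,
tend to zero as $L\to\infty$. A diagonal argument then gives the theorem.

Put $\eps=\eps(L)$, which we may take smaller than $1/L$. The other parameters are chosen in
the order
\[
\tau,\quad k,\quad\vartheta,\quad\delta,\quad R_1,\dots,R_k,\quad r_0 .
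\]
The integer $k$ is large, and each of the others is sufficiently small, depending on all the
previous choices.

\subsection{Tubes and the scale function}

Put $S_1=S$. Given a compact set $S_l\subset S$ with $\HH^{n-2}(S_l)>\tau$, choose $R=R_l$ by
Lemma~\ref{edge}, so that edge points carry at least half of the measure of $S_l$. Split a
maximal $R$-separated set of these edge points into $C$ families, each $10R$-separated. For one
of the families, the $R$-balls cover a fraction $1/(2C)$ of the measure of $S_l$. We keep that
family.

On the $4R$-ball about each of its points, choose continuous functions $y$ and $r$ which
approximate the coordinate in $\R^{n-2}$ and the distance from the axis of the model. Put
$\rho=\rho_l=\vartheta R$ and define
\begin{align*}
&\text{the \emph{core}}&&\{|y|<2R+5\rho,\ r<\rho/2\},\\
&\text{the \emph{collar}}&&\{|y|\leq2R+\rho,\ \rho\leq r\leq2\rho\},\\
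&\text{the \emph{end}}&&\{2R-2\rho\leq|y|\leq2R+7\rho,\ r\leq5\rho\}.
\end{align*}
The model is flat off its axis, so for small $\delta$ the points of $S$ in the $4R$-ball have
$r<\rho/4$. Let $S_{l+1}$ be $S_l$ minus the cores.

After at most $k=k(\tau,\eps)$ steps the remaining compact set $S'$ has measure at most $\tau$.
Since $R_{l+1}\ll\rho_l$, the tubes of later steps stay away from the sets
$\{|y|\leq2R+2\rho,\ r\leq3\rho\}$ of earlier steps. By \eqref{mink}, summing over all tubes,
\begin{equation}\label{Sigma}
\Sigma:=\sum R^{n-2}\leq kC_\eps ,
\end{equation}
and this bound does not depend on $\vartheta$, $\delta$ or the $R_l$.

Cover each end by $C\vartheta^{3-n}$ balls of radius $\rho$. Cover $S'$ by finitely many balls
with dyadic radii much smaller than all the $\rho_l$, and with $\sum r^{n-2}\leq C\tau$. Denote
all these balls by $B_{r_a}(p_a)$. We can arrange that the centres of balls of equal radius
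$r_a$ are $r_a/2$-separated. For small $\vartheta$,
\begin{equation}\label{content}
\sum_ar_a^{n-2}\leq C\tau+C\vartheta\Sigma\leq C\tau .
\end{equation}
Let $\Omega$ be the complement of the cores and of the balls covering $S'$. It is compact and
disjoint from $S$. Hence $D(\cdot,r_0)\leq\eps$ on $\Omega$ if $r_0$ is small.

Let $A_l$ be the union of the collars of step $l$. For $t_l\in[\rho_l/8,\rho_l/4]$ put
\[
s=\max\Big\{r_0,\ \max_l\,c\,\big(t_l-\dist(\cdot,A_l)\big)\Big\},\qquad
T_l=\{\dist(\cdot,A_l)\leq t_l\},\qquad T=\bigcup_lT_l .
\]
Here $c\leq1/2$ is so small that in the models all balls of radius $c\rho$ centred in
$\{r\geq\rho/2\}$ are Euclidean. Let $T_l^+$ be the $\rho_l/4$-neighbourhood of $A_l$. Then
\[
\omega:=\max_l\sup_{T_l^+}D(\cdot,c\rho_l)
\]
tends to zero with $\delta$ and $R_1$. In particular $s$, $\Omega$ and $T$ satisfy the
assumptions of Proposition~\ref{glue}.

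We now choose $t_l$ so that $\mathsf I(T_l)$ is small. For dyadic $s'$, a point of $T_l$ where
$s'/2<s\leq s'$ satisfies $0\leq t_l-\dist(\cdot,A_l)\leq s'/c$. Averaging over $t_l$ and using
$\mm(T_l^+)\leq C_\eps\rho_l^2$, we find a value for which
\begin{align*}
\mathsf I(T_l)&\leq\mm(T_l^+)+C\sum_{s'\leq c\rho_l}\frac{s'}{\rho_l}
\int_{T_l^+}\frac{D(\cdot,s')}{s'^2}\,\d\mm\\
&\leq C_\eps\rho_l^2+C\sum_{s'\leq c\rho_l}\frac{s'}{\rho_l}
\min\Big\{\Lambda,\ C_\eps\frac{\omega\rho_l^2}{s'^2}\Big\}
\leq C_\eps\big(\rho_l^2+\omega^{1/3}\big).
\end{align*}
Outside $T$ we have $s=r_0$, so $\mathsf I(X)\leq\mm(X)+\Lambda+\mathsf I(T)$.
Proposition~\ref{glue} therefore gives a weighted manifold $N$ with
\begin{equation}\label{small}
\sum_i\beta_i^2\sigma_i^{n-2}\leq CL^{-2}.
\end{equation}

\subsection{Caps}

In this subsection $o(1)$ tends to zero with $\delta$ and $R_1$, uniformly over the tubes and
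over the choices of $t_l$ and $r_0$.

Near a collar $\sigma_i$ is comparable to $\rho/L$, and $\beta_i=o(1)$. At scale $\rho$ the
$u_i$ converge to isometric charts of the flat model collar $A$, and the transition maps of $N$
converge smoothly to theirs. Hence there is an embedding $\iota:A\to N$, compatible with these
charts, under which the metric and the measure are $o(1)$-close in $C^2$, at scale $\rho$, to
the flat ones.

Round off the tip of $C_\alpha$ by a metric $\d r^2+j(r)^2\d\theta^2$. Here $j$ is concave,
equals $\alpha r$ for $r\geq\rho$, and equals $r-r_1$ near its zero $r_1\in(0,\rho)$. This
surface has nonnegative curvature, and its geometry at scale $\rho$ can be taken uniformly
bounded. The \emph{cap} is the product of its part $\{r<2\rho\}$ with
$\{|y|<2R\}\subset\R^{n-2}$, endowed with its volume measure.

Remove from $N$ the closure of the set of points outside $\iota(\operatorname{int}A)$ whose image
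under $\pi$ lies in $\{|y|\leq2R+\rho/2,\ r\leq3\rho/2\}$. Attach the cap along
$\{|y|<2R,\ \rho<r<2\rho\}$. Interpolate between the two metrics, and between the two measures,
with a cutoff in $r/\rho$. The result is smooth except over the end, which will be discarded.
Extend $\pi$ to the cap with an error $O(\rho)$.

On a cap, $\ric^{(4)}\geq-o(1)\rho^{-2}$ and $|\nabla V|\leq o(1)/\rho$. Its measure is at most
$C\rho^2R^{n-2}$. By \eqref{Sigma},
\begin{equation}\label{capcost}
\int_{\rm caps}\big(1+(K-\ric^{(4)})^+\big)\,\d\mu=o(1).
\end{equation}

Given $\tilde f$, let $\bar f(y)$ be its average over the circle $\{y\}\times\{r=3\rho/2\}$.
Interpolate from $\tilde f$ to $\bar f$ with the same cutoff, and call the resulting function
$\hat f$. Away from the caps $\hat f=\tilde f$.

Let $f\in\mathcal E_0$. At scale $\rho$ about any point of the axis, $f$ minus a constant
subconverges to a harmonic function on $\R^{n-2}\times C_\alpha$ with Lipschitz constant at most
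$\Lip f$. Homogeneous harmonic functions which depend on the angle have degree at least
$1/\alpha>1$, so this limit is an affine function of $y$. Mollification preserves affine
functions, and so $\hat f$ converges to the same limit in $C^2$. Thus on the caps
$|\nabla\hat f|\leq\Lip f+o(1)$ and $|\mathcal L\hat f|\leq o(1)/\rho$. Again by \eqref{Sigma},
\begin{equation}\label{capf}
\int_{\rm caps}|\mathcal L\hat f-(\Delta f)\circ\pi|^2\,\d\mu=o(1).
\end{equation}

\subsection{Cutting off the remainder}

Let $\psi_a$ be cutoffs between $B_{2r_a}(p_a)$ and $B_{3r_a}(p_a)$, and put
\[
\chi=\prod_a(1-\psi_a),\qquad J=\sum_ar_a^{-1}\mathbf 1_{B_{20r_a}(p_a)} .
\]
Each of the balls in $J$ meets boundedly many balls of any given larger or equal radius, and
the radii grow geometrically. Hence \eqref{content} gives
\[
|\nabla\chi|\leq CJ,\qquad\int\big(J^2+|\Hess\chi|\big)\,\d\mm\leq C\sum_ar_a^{n-2}\leq C\tau .
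\]
The function $\hat\chi$ takes values in $[0,1]$. It vanishes over the ends, and on the charts
$N_i$ with $B_i\not\subset\Omega$ which have not been removed. So the capped structure is smooth
on $\{\hat\chi>0\}$, and the sets $\{\hat\chi\geq t\}$ with $t>0$ are compact.

If $B_i$ meets the support of $\psi_a$, then $200\sigma_i\leq r_a$. Therefore
$\sup_{B_i}|\nabla\chi|\leq C\inf_{B_i}J$. Proposition~\ref{glue}, the Cauchy--Schwarz inequality
and \eqref{small} give
\begin{equation}\label{cut}
\int\big(|\Hess\hat\chi|+|\nabla V||\nabla\hat\chi|+|\nabla\hat\chi|^2\big)\,\d\mu
\leq C_L\sqrt\tau
\end{equation}
for the integral outside the caps.

On a cap only the balls covering the ends of the same or of earlier steps matter. If $J'$ is
their contribution to $J$, the integrand is at most $C_L(J'/\rho+J'^2)$. The ends contribute at
most $C\vartheta\Sigma$ to \eqref{content}, so the integral over all caps is at most
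$C_L\sqrt\vartheta\,\Sigma$. For small $\vartheta$, \eqref{cut} thus holds on the whole of
$\{\hat\chi>0\}$.

\subsection{Proof of Theorem \ref{main}}

Let $t\in(0,1/L)$ be a regular value of $\hat\chi$. Put $\varphi=e^{-V/2}(\hat\chi-t)$, so that
$\nu=(\hat\chi-t)^2\mu$ on $\{\varphi>0\}$. Since
\[
-\frac{\Hess\sqrt{\hat\chi-t}}{\sqrt{\hat\chi-t}}\geq-\frac{\Hess\hat\chi}{2(\hat\chi-t)},
\]
the curvature and the Laplacian of $\nu$ satisfy
\[
\ric^{(4)}_\nu\geq\ric^{(4)}_\mu-C\,\frac{|\Hess\hat\chi|+|\nabla V||\nabla\hat\chi|}{\hat\chi-t},
\qquad
\mathcal L_\nu\hat f=\mathcal L_\mu\hat f+\frac{2\,\nabla\hat\chi\cdot\nabla\hat f}{\hat\chi-t}.
\]
Combine these with Proposition~\ref{glue} and \eqref{small}--\eqref{cut}, taking $\tau$ small in
terms of $L$. For $f\in\mathcal E_0$ we obtain
\[
\int(K-\ric^{(4)}_\nu)^+\,\d\nu\leq CL^{-2},\qquad
\int|\mathcal L_\nu\hat f-(\Delta f)\circ\pi|^2\,\d\nu\leq C_fL^{-2},
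\]
together with $|\hat f-f\circ\pi|\leq C_f/L$ and $|\nabla\hat f|\leq\Lip f+C_f/L$.

Let $Z\subset X$ be the union of the balls $B_{20r_a}(p_a)$ and of the sets
$\{|y|\leq3R,\ r\leq10\rho\}$. It is covered by balls with
$\sum r^{n-1}\leq C\rho_1(\tau+\Sigma)$, which is as small as we wish. Over $X\setminus Z$ we have
$\hat\chi=1$ and there are no caps. Summing Proposition~\ref{glue}(a) with the partition of unity
and using volume convergence, we see that $\pi_\sharp\nu\to\mm$ weakly as $L\to\infty$.

Now apply Lemma~\ref{closing} with $\lambda$ small, and compose $\pi$ and $\hat f$ with the
projection of $M_\lambda$. This gives closed manifolds of dimension $n+4$ satisfying (i), (iii)
and the first half of (ii). It remains to compare distances.

By the segment inequality, all pairs of points of $X$ outside a set of measure
$C\sum r^{n-1}$ are joined by a geodesic avoiding $Z$. Following such a geodesic through the
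charts, and lifting it to $M_\lambda$, gives a curve of almost the same length. Hence
$\sfd_j(p,q)\leq\sfd(\pi_jp,\pi_jq)+o(1)$ outside a set of pairs of vanishing measure.

For the opposite inequality, the heat flow of a $1$-Lipschitz function at time $t$ is
$e^{-Kt}$-Lipschitz \cite{AGS}, and its eigenfunction expansion converges in the Lipschitz norm.
So the functions $\sfd(x,\cdot)$ are uniformly approximated by finitely many $f\in\mathcal E$
with $\Lip f$ arbitrarily close to $1$. By (iii), $\sfd_j(p,q)\geq\sfd(\pi_jp,\pi_jq)-o(1)$
uniformly.

This proves (ii). In particular one component of $M_j$ carries a fraction $1-o(1)$ of the volume,
and we keep only that component. \qed

\subsection{Proof of Proposition \ref{converse}}

For $f,g,\psi\in\mathcal E$, the identity
\[
2\int\psi_j\,\Gamma(f_j,g_j)=\int\big(f_jg_j\Delta\psi_j-\psi_jf_j\Delta g_j-\psi_jg_j\Delta f_j\big)
\]
together with (ii) and (iii) shows that $\int\psi_j\Gamma(f_j,g_j)\,\d\mm_j$ converges to the
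corresponding average on $X$.

Let $f,\phi\in\mathcal E$ with $\phi>0$. Then $\phi_j>0$ for large $j$, and Bochner's inequality
on $M_j$ gives
\begin{multline*}
\int\Big(\tfrac12|\nabla f_j|^2\Delta\phi_j+\Delta f_j\,\Gamma(f_j,\phi_j)
+\Big(1-\frac1{n+4}\Big)\phi_j(\Delta f_j)^2-K\phi_j|\nabla f_j|^2\Big)\,\d\mm_j\\
\geq-C_{f,\phi}\int(K-\ric_{M_j})^+\,\d\mm_j .
\end{multline*}
The gradients are uniformly bounded. So in the first two terms we may replace $\Delta\phi_j$ and
$\Delta f_j$ by the approximations of $\Delta\phi,\Delta f\in\mathcal E$, and pass to the limit.
By (i) we obtain the weak Bochner inequality with parameters $(K,n+4)$ on $\mathcal E$. It extends
to all admissible functions by heat flow regularization and eigenfunction expansion, and it
implies the $RCD(K,n+4)$ condition \cite{EKS}.

Finally, if $\Delta f=-\lambda f$, then
\[
\|\mathsf H_tf_j-e^{-\lambda t}f_j\|_{L^2}\leq t\,\|\Delta f_j+\lambda f_j\|_{L^2}\to0 .
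\]
The convergence of the heat flows follows, because $\mathcal E$ is dense in $C(X)$. \qed

\end{document}
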